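\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[Failure of scattering for NLS]
{Failure of scattering for a defocusing NLS with nontrapping coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

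\begin{document}
\begin{abstract}
We show that nontrapping does not imply scattering for the defocusing NLS
\[
 i\partial_tu-Lu+f(u)=0,\qquad Lv=\nabla\cdot(a(x)\nabla v),\qquad x\in\R^3 .
\]
We construct a smooth nontrapping matrix $a(x)$, equal to the identity outside a ball, and a gauge invariant nonlinearity $f$, independent of $t$ and $x$, for which the equation has an exponentially localized solution with time periodic modulus. The metric defined by $a$ is flat, and the linear flow satisfies global Strichartz estimates. For any given $k$, the nonlinearity can be taken arbitrarily close in $C^k$ to $|u|^2u$, and equal to it for small and for large $|u|$. The same holds near $|u|^4u$. In particular, the smallness of $a-I$ in the Morawetz estimates and in the scattering theorem of Cassano and D'Ancona cannot be replaced by a nontrapping condition.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

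This paper is about the long time behaviour of finite energy solutions of
\begin{equation}\label{eq:main}
 i\partial_tu-Lu+f(u)=0,\qquad Lv=\nabla\cdot(a(x)\nabla v),
\end{equation}
on $\R^3$. The nonlinearity is gauge invariant and defocusing, and
\begin{equation}\label{eq:assa}
 a(x)\ \text{is real, symmetric and positive definite},\qquad a-I\in C^\infty_c .
\end{equation}
The matrix $a$ is called \emph{nontrapping} if every geodesic of the metric $a(x)^{-1}$ leaves every compact set.

Cassano and D'Ancona \cite{CD} proved that all $H^1$ solutions scatter when $a-I$ is small, for a general class of nonlinearities of power type. In their result smallness takes the place of a nontrapping assumption. The natural question is whether nontrapping alone is enough, as it is for the linear equation. Lafontaine and Shakarov \cite{LS}, who work with the cubic equation under \eqref{eq:assa}, record the expectation that it is. They attribute the stronger hypotheses in the literature mostly to the rigidity of the Morawetz method.

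We prove that, in the class of nonlinearities of \cite{CD}, the answer is negative. We construct $a$ and $f$ such that
\begin{enumerate}[label=(\roman*)]
\item $a$ satisfies \eqref{eq:assa}, and its geodesics are straight lines in suitable global coordinates;
\item $L$ has no eigenvalues and no resonance at zero, and $e^{itL}$ satisfies the Euclidean dispersive and Strichartz estimates;
\item $f$ is an arbitrarily small, compactly supported $C^k$ perturbation of $|u|^2u$.
\end{enumerate}
For these coefficients:
\begin{enumerate}
\item equation \eqref{eq:main} has a \emph{breather}, that is, a localized solution whose modulus is periodic and nonconstant in time;
\item asymptotic completeness, the Morawetz estimate and the interaction Morawetz estimate all fail.
\end{enumerate}

For $a=I$, scattering in the energy space is due to Ginibre and Velo \cite{GV}, and the interaction Morawetz estimate to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. The linear theory for large nontrapping perturbations is well developed \cite{ST,MMT,HZ}, and so is the nonlinear theory for small data; see \cite{OPT} for recent results. The large data results that we know of assume more. They concern small perturbations of the metric \cite{CD,Jao}, starshaped obstacles \cite{PV,IP}, repulsive potentials \cite{Hong}, or equations with a damping term that is active on the perturbation \cite{LS}. The corresponding conjecture for the wave equation outside a nontrapping obstacle is discussed in \cite{LL}.

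Breathers of dispersive equations are rare, since the nonlinearity produces infinitely many harmonics and those in the continuous spectrum normally radiate \cite{Sigal,SW}. Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS} obtained breathers for one dimensional wave equations by designing an infinite periodic medium in which all the harmonics fall in spectral gaps; see also \cite{HR,HOR}. We borrow from these works the use of gaps. Here, however, the medium is smooth and has finite extent, so that the spectrum of $-L$ is $[0,\infty)$. Infinitely many harmonics lie in it, and their radiation has to be cancelled exactly.

\subsection{Breathers and failure of scattering}

\begin{theorem}[Breathers]\label{the:main}
Let $p\in\{3,5\}$, let $k\ge1$ be an integer and let $\delta>0$. There exist a matrix $a$ satisfying \eqref{eq:assa} and a real function $g\in C^k_c((1,\infty))$ with the following properties.
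\begin{enumerate}[label=\textit{(\roman*)}]
\item The metric $a^{-1}$ is the image of the Euclidean metric under a smooth diffeomorphism of $\R^3$ which is the identity outside a ball. In particular $a$ is nontrapping.
\item $\sum_{m\le k}\sup_\rho|\rho^mg^{(m)}(\rho)|\le\delta$.
\item Equation \eqref{eq:main} with
\begin{equation}\label{eq:f}
 f(z)=\bigl(1+g(|z|^2)\bigr)|z|^{p-1}z
\end{equation}
has a radial solution $u\in C^2(\R\times\R^3)\cap C(\R;H^1)$ such that, for some positive $\lambda,T,c,C$,
\[
 u(t+T,x)=e^{i\lambda T}u(t,x),\qquad |u(t,x)|\le Ce^{-c|x|},
\]
and $|u(t,0)|$ is not constant.
\end{enumerate}
\end{theorem}

Let $p=3$ and $\delta<1/3$. Then $f$ is gauge invariant, defocusing and repulsive in the sense of \cite{CD}, and $|f(z)-f(w)|\lesssim(|z|+|w|)^2|z-w|$. By \cite[Theorem 1.8]{CD}, all $H^1$ solutions with this $f$ scatter if $a$ is replaced by $I$ or by a small perturbation of $I$.

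\begin{corollary}[Failure of scattering]\label{cor:main}
The solution $u$ of Theorem \ref{the:main} is bounded in $H^1$, but there is no $u_+\in L^2$ such that $u(t)-e^{-itL}u_+$ or $u(t)-e^{-it\Delta}u_+$ tends to zero in $L^2$ as $t\to+\infty$. Moreover
\[
 \int_0^\infty\!\!\int_{|x|\le1}|u|^2\,dxdt=\int_0^\infty\!\!\int_{\R^3}|u|^4\,dxdt=\infty .
\]
Hence Theorems 1.2, 1.5 and 1.8 of \cite{CD} become false if the smallness conditions on $a$ are replaced by \eqref{eq:assa} and nontrapping, even with no lower order terms.
\end{corollary}

\begin{remark}
The function $g$ is produced together with $a$. We do not settle the case of an exact power, $g\equiv0$, which is the one formulated in \cite{LS}. The theorem does show that a proof of scattering for that case cannot be stable under $C^k$ small changes of $f$, with a smallness threshold independent of $a$, however large $k$ is. Morawetz arguments based on the repulsivity of $f$ have this stability. Also, since our metric is flat, no assumption on curvature or conjugate points can restore the results of \cite{CD}.
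\end{remark}

\subsection{Outline of the construction}

The solution has the form $\sum_jv_j(r)e^{i\lambda_jt}/\psi(r)$ with $\lambda_j=\lambda_0+j\omega$. Since the equation is defocusing, the mean frequency must be positive. On the other hand, only negative frequencies decay freely at infinity. The two requirements are met in different regions.

The medium consists of a ball surrounded by a thick, radially periodic shell which ends at $r=R$. In the ball the solution is close to a sum of two linear modes, whose frequencies $\lambda_0,\lambda_1>0$ lie in a gap of the shell. These modes decay quickly across the shell. Near $r=R$ the solution is instead dominated by two modes with small negative frequencies, which decay slowly.

Finitely many positive frequencies are strongly reflected by the shell. What leaks through is cancelled by modifying $f$ at the tiny amplitudes attained near $r=R$ (Section \ref{sec:outer}). The remaining positive frequencies, infinitely many, are cancelled at their source by modifying $f$ at the amplitudes attained only near $r=0$ (Section \ref{sec:inner}). This second step amounts to inverting an Abel transform, composed with the unknown solution and degenerate at the two times when $|u(t,0)|$ is stationary. The spaces of Section \ref{sec:not} are designed so that no derivatives are lost. We use there the telescoping argument of Meyer \cite{Meyer}, and the inversion is in the spirit of Alinhac's paracomposition \cite{Alinhac}.

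\section{Notations and function spaces}\label{sec:not}

Fix a real number $\alpha>2k+110$ with $2\alpha\notin\mathbb Z$ and an integer $M>2\alpha+2$. The exponent $\beta$ ranges in $[\alpha-1,\alpha+1]$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

For a function $F$ on $\T=\R/2\pi\mathbb Z$ we write $F=\sum_jF_je^{ijt}$. We call $F$ \emph{reversible} if all $F_j$ are real; then $|F|^2$ is even. The indices $K,\nu$ are always dyadic integers. Let $\Delta_{\le K}$ be the multiplier $\chi(|j|/K)$, and let $\Delta_K=\Delta_{\le K}-\Delta_{\le K/2}$, with $\Delta_1=\Delta_{\le1}$.

Given a $1$-Lipschitz function $q:\T\to[0,1]$, put $\sigma_q(t,h)=h^2+hq(t)$ and
\[
 \|F\|_{\Lambda^\beta(q)}=\|F\|_{L^\infty}+\sup_{t,\ 0<h\le1}\ \sigma_q(t,h)^{-\beta}\inf_{\deg P<M}\ \sup_{|t'-t|\le h}|F(t')-P(t')|,
\]
where $P$ denotes a polynomial. We use the weights
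\[
 d(t)=|\sin(t/2)|,\qquad q_0=d,\qquad q_r=\frac{d^2}{d+r^2}\quad(r>0),
\]
and we write $\Lambda^\beta_r=\Lambda^\beta(q_r)$ and $\Lambda_r=\Lambda_r^\alpha$. These norms increase with $r$. For even functions, $\Lambda_0$ measures H\"older regularity in the variable $\cos(t/2)$, with the pointwise weight familiar from the Timan--Dzyadyk theorems on polynomial approximation.

\begin{lemma}\label{lem:spaces}
The following hold uniformly in $q$ and $r$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item $\|F\|_{\Lambda^\beta(q)}\simeq\sup_{t,K}\sigma_q(t,1/K)^{-\beta}|\Delta_KF(t)|$.
\item In the norm of $\Lambda^\beta(q)$ we have $\|FG\|\lesssim\|F\|_{L^\infty}\|G\|+\|G\|_{L^\infty}\|F\|$. If $\Phi\in C_c^\infty(\mathbb C)$ and $\Phi(0)=0$, then $\|\Phi(F)\|\lesssim(1+\|F\|_{L^\infty})^M\|F\|$.
\item If $\|F_\nu\|_{\Lambda^\beta(q)}\le\nu^{\beta-\alpha}$ for $\beta=\alpha\pm1$, then $\|\sum_\nu F_\nu\|_{\Lambda^\alpha(q)}\lesssim1$.
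\item If $r\le1$ and $F$ is supported in $\{d\ge r\}$, then $\|F\|_{\Lambda_r^\beta}\lesssim\|F\|_{\Lambda_0^\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_q$. For $K\ge2$ the kernel of $\Delta_K$ on $\R$ is a rescaled Schwartz function which annihilates polynomials. Compare the approximating polynomials at the scales $2^n/K$ and use $\sigma(t,2^nh)\le4^n\sigma(t,h)$. This gives $\gtrsim$ in (i).

Conversely, suppose that $F=\sum_KF^K$ with $|\partial_t^mF^K|\le K^m\sigma(t,1/K)^\beta$ for $m\le M$, and consider the interval $|t'-t|\le h$. If $Kh\le1$, then $F^K$ differs there from its Taylor polynomial by $O((Kh)^{M-2\beta}\sigma(t,h)^\beta)$. If $Kh>1$, then $F^K$ itself is $O((Kh)^{-\beta}\sigma(t,h)^\beta)$. Summing, we get $\|F\|_{\Lambda^\beta(q)}\lesssim1$. The choice $F^K=\Delta_KF$ completes (i). Taking for $F^K$ the increments of $\Delta_{\le K}F\cdot\Delta_{\le K}G$, or of $\Phi(\Delta_{\le K}F)$, gives (ii).

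In (iii) we have $|\Delta_KF_\nu|\lesssim\sigma^\alpha\min(\nu\sigma,(\nu\sigma)^{-1})$ with $\sigma=\sigma(t,1/K)$, and we sum in $\nu$. In (iv) only intervals containing a point $t'$ with $d(t')\ge r$ matter. At such a point $q_r\ge d/2$, so that $h+d(t)\lesssim h+q_r(t)$.
\end{proof}

We also need a decomposition adapted to $\Lambda_0$. Set
\[
 K_\nu(t)=(\nu^2d(t)^2+\nu)^{1/2},\qquad Q_\nu F=\sum_K\chi(K^2/K_\nu^2)\,\Delta_KF .
\]
Then $\nu^{1/2}\le K_\nu\lesssim\nu$ and $\sigma_d(t,1/K_\nu)\simeq1/\nu$. The operator $Q_\nu$ preserves reversibility, fixes trigonometric polynomials of degree one, and maps real even functions to real even functions. We write
\begin{align*}
 F&=\cO_\nu(A)&&\text{if }|\partial_t^mF|\le C_mAK_\nu^m\text{ for all }m\ge0,\\
 F&=\cO^*_\nu(A)&&\text{if this holds for all }m\ge24,\text{ and }|F|\lesssim A\nu^{24}.
\end{align*}

\begin{lemma}\label{lem:Q}
\begin{enumerate}[label=\textit{(\roman*)}]
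\item If $F=\cO_\nu^*(A)$ with $A$ constant, then $\|F\|_{\Lambda_0^\beta}\lesssim A\nu^\beta$.
\item $(Q_{2\nu}-Q_\nu)F$ is both $\cO_\nu(\nu^{-\alpha}\|F\|_{\Lambda_0})$ and $\cO_\nu(K_\nu^{-25}\|F\|_{C^{25}})$.
\item Every real even $F\in\Lambda_0$ is the sum of a trigonometric polynomial of degree less than $\alpha$ and of a series $\sum_{\nu\ge2}Z_\nu$. Here $Z_\nu$ is real, even, linear in $F$, supported in $\{\nu d^2\ge1\}$, and $Z_\nu=\cO_\nu(\nu^{-\alpha}\|F\|_{\Lambda_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x=\nu\sigma_d(t,h)$. On $|t'-t|\le h$ we have $hK_\nu\lesssim x+x^{1/2}$. Use Taylor's formula of order $24$ if $x\ge1$, and of order $M$ if $x<1$. The error is $O(Ax^\beta)$ in both cases.

(ii) We have $\chi(K^2/K_\nu^2)=\cO_\nu(1)$, and only the terms with $K\simeq K_\nu(t)$ contribute at the point $t$.

(iii) Let $\|F\|_{\Lambda_0}=1$. Since $\sigma_d(0,h)=h^2$ and $2\alpha\notin\mathbb Z$, the coefficients of degree less than $2\alpha$ of the approximating polynomials at $t=0$ converge as $h\to0$. They give an even Taylor expansion with remainder $O(|t|^{2\alpha})$. Subtracting from $F$ a polynomial in $d^2=(1-\cos t)/2$ of degree less than $\alpha$, we obtain $Z$ with $|Z|\lesssim d^{2\alpha}$. Put
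\[
 Z^\nu=(1-\chi(\nu d^2))Q_\nu Z,\qquad Z_\nu=Z^\nu-Z^{\nu/2},
\]
and note that $Z^1=0$. Where $\nu d^2\ge4$ the bound follows from (ii). Where $\nu d^2\le4$, summing (ii) gives $|\partial_t^mQ_\nu Z|\lesssim\nu^{m/2-\alpha}$ for $m=0$ and for $m>2\alpha$. The other values of $m$ follow by interpolation on this interval, which has length $\simeq\nu^{-1/2}$. The same bounds hold for $Q_{\nu/2}Z$.
\end{proof}

Two classical facts will be used. An even function of class $C^{2m}$ is a $C^m$ function of the square of the variable, with bounds \cite{Whitney}. There is a linear extension operator from a half line to the line which is bounded in every $C^m$ norm \cite{Seeley}.

\section{The coefficients}\label{sec:coef}

\subsection{Reduction to the half line}

Let $\psi$ be smooth on $[0,\infty)$ and positive for $r>0$, and assume
\begin{equation}\label{eq:psi}
 \psi(r)=r\ \text{ for small and for large }r,\qquad\int_0^\infty(\psi^2-r^2)\,dr=0 .
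\end{equation}
Define
\[
 \Xi(y)=\Bigl(3\int_0^{|y|}\psi^2\Bigr)^{1/3}\frac y{|y|},\qquad a(\Xi(y))=D\Xi(y)\,D\Xi(y)^T .
\]
Then $\Xi$ is a diffeomorphism of $\R^3$, equal to the identity near $0$ and near infinity. Thus $a$ satisfies \eqref{eq:assa} and Theorem \ref{the:main}(i). With $r=|y|$, the Jacobian of $\Xi$ is $\mathsf w=\psi^2/r^2$. In the coordinates $y$ we therefore have $L=\mathsf w^{-1}\nabla\cdot\mathsf w\nabla$, and on radial functions
\begin{equation}\label{eq:radial}
 L(v/\psi)=\psi^{-1}\bigl(v''-(\psi''/\psi)v\bigr).
\end{equation}

\begin{remark}\label{rem:linear}
Conjugation by $\mathsf w^{1/2}$ turns $-L$ into a nonnegative operator $-\Delta+V$ with $V\in C_c^\infty$. By the maximum principle for $L$, zero is neither an eigenvalue nor a resonance. Hence the spectrum is absolutely continuous and $\|e^{itL}\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$, by \cite{JSS}. Global Strichartz estimates follow.
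\end{remark}

\subsection{Choice of the periodic medium}

Consider the operator $-\partial_r^2+\mathsf t(1-\cos r)$. By the harmonic approximation \cite{Simon}, as $\mathsf t\to\infty$ its first two bands lie within $o(\sqrt{\mathsf t})$ of $\sqrt{\mathsf t/2}$ and $3\sqrt{\mathsf t/2}$. Fix $\mathsf t$ large and let $\phi>0$ be the $2\pi$-periodic ground state. Then $-\partial_r^2+\phi''/\phi$ has first band $[0,E_1]$ and first gap $(E_1,E_2)$, with $E_2>2E_1$.

Let $\mu(\lambda)\ge0$ be its Floquet exponent, that is, the exponential growth rate of solutions at energy $\lambda$ (see \cite{Eastham}). It is continuous and vanishes exactly on the spectrum. It tends to $0$ as $\lambda\to+\infty$ and to $\infty$ as $\lambda\to-\infty$.

\begin{lemma}\label{lem:medium}
There exist $\ell>2$, $\Gamma>0$, $\lambda_0>0$, $\omega>0$ and a smooth function $\psi_\infty$, positive for $r>0$, with $\psi_\infty=r$ on $[0,1]$ and $\psi_\infty=\ell\phi(r-\ell)$ on $[\ell+1,\infty)$, such that the following holds. Put
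\[
 \lambda_j=\lambda_0+j\omega,\qquad\mu_j=\mu(\lambda_j),\qquad\gamma=\frac{\Gamma}{M+2},\qquad\cC=\{j\in\mathbb Z:\mu_j<\Gamma\},
\]
and let $H_\infty=-\partial_r^2+\psi_\infty''/\psi_\infty$ on $(0,\infty)$ with Dirichlet condition.
\begin{enumerate}[label=\textit{(\alph*)}]
\item $\lambda_0,\lambda_1$ are eigenvalues of $H_\infty$. The eigenfunctions $\varphi_0,\varphi_1$, normalized by $\varphi_j'(0)=1$, satisfy $\sup_{r\ge1}|\varphi_0/\psi_\infty|<1$.
\item $\lambda_j\ne0$ and $\mu_j\ne\Gamma$ for all $j$. If $j\notin\cC\cup\{0,1\}$, then $\lambda_j$ is not an eigenvalue.
\item If $j\in\cC$, then $|j|>\alpha$ and $-j\notin\cC$.
\item If $|\lambda_j|\le2(M+2)\omega$, then $\mu_j<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda_*$ and $c>0$ with $I=[\lambda_*-c,2\lambda_*+c]\subset(E_1,E_2)$. Choose $\Gamma_0>0$ with $\mu>2\Gamma_0$ on $I\cup(-\infty,-c/2]$. Start from
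\[
 \psi_\infty(r)=\chi(r-\ell+1)\,r+(1-\chi(r-\ell+1))\,\ell\phi(r-\ell).
\]
The potential vanishes on $[0,\ell]$, and its translate by $\ell$ converges smoothly as $\ell\to\infty$.

For $\lambda\in I$ let $\varphi$ be the solution decaying at infinity, and write $(\sqrt\lambda\,\varphi,\varphi')(\ell)$ as a multiple of $(\sin\Theta,\cos\Theta)$. The angle $\Theta(\lambda)$ is bounded in $C^1(I)$, uniformly in $\ell$, and $\lambda$ is an eigenvalue exactly when $\ell\sqrt\lambda-\Theta(\lambda)\in\pi\mathbb Z$. So there are eigenvalues $\lambda_0<\lambda_1$ within $O(1/\ell)$ of $\lambda_*$. We have $\varphi_0/\psi_\infty=\sin(\sqrt{\lambda_0}r)/(\sqrt{\lambda_0}r)$ for $r\le\ell$, and $\varphi_0/\psi_\infty=O(1/\ell)$ for $r\ge\ell$. This gives (a) for large $\ell$.

Since $\omega=\lambda_1-\lambda_0\to0$ and $\mu(0)=0$, property (d) and the first part of (c) hold for large $\ell$ and every $\Gamma\in[\Gamma_0,2\Gamma_0]$. If $j\ge0$ and $-j\in\cC$, then $\lambda_{-j}>-c/2$. Hence $\lambda_j=2\lambda_0-\lambda_{-j}\in I$, and $j\notin\cC$. This completes (c). Fix $\ell$ so large that these properties persist under small perturbations.

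The operator $H_\infty$ is nonnegative and has finitely many eigenvalues $\kappa_n^2$ at which $\mu>\Gamma_0/2$. Replace $\psi_\infty$ by $(1+h)\psi_\infty$, with $h\in C_c^\infty((1,2))$ small. The first variation of $\kappa_n^2$ is a nonzero multiple of
\[
 \int\Bigl(h''+\frac2rh'\Bigr)\sin^2(\kappa_nr)\,dr=\int h\,\Delta\Bigl(\frac{\sin^2(\kappa_nr)}{r^2}\Bigr)r^2dr ,
\]
where $\Delta$ is the Laplacian of $\R^3$. These functionals of $h$ are linearly independent. Indeed, a linear relation would give $\sum c_n\sin^2(\kappa_nr)=Ar^2+Br$ on $(1,2)$, hence on $\R$, and this forces all $c_n=0$. By the submersion theorem, an arbitrarily small $h$ makes these eigenvalues linearly independent over $\mathbb Q$. For small $h$ they include all the eigenvalues at which $\mu\ge\Gamma_0$. Since $\lambda_j=(1-j)\lambda_0+j\lambda_1$, we obtain (b) by choosing $\Gamma\in[\Gamma_0,2\Gamma_0]$ different from all $\mu_j$.
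\end{proof}

The set $\cC$ differs from the positive integers by a finite set. The set
\[
 \cP=\{j\notin\cC:\lambda_j>0\}
\]
is finite and contains $0$ and $1$. We assign to each harmonic the decay rate
\[
 \gamma_j=\gamma\min\bigl(M+2,\ \max(1,|\lambda_j|/(2\omega))\bigr).
\]
By (d), $\gamma_j=\Gamma<\mu_j$ for $j\notin\cC$, and there is $\theta\in(0,1)$ such that $\mu_j<\theta\gamma_j$ for all $j\in\cC$. Moreover
\begin{equation}\label{eq:subadd}
 \gamma_{j_1-j_2+j_3}\le\gamma_{j_1}+\gamma_{j_2}+\gamma_{j_3}.
\end{equation}
Let $J$ be the integer with $\lambda_{-J}<0<\lambda_{1-J}$. Then $-J$ and $-J-1$ belong to $\cC$, and $\gamma_{-J}=\gamma_{-J-1}=\gamma$. Fix $0<\kappa<|\lambda_{-J}|^{1/2}$.

\subsection{Truncation of the medium}

For large $R\in\ell+4\pi\mathbb N$ put
\[
 \psi_R=\chi(r-R+2)\psi_\infty+(1-\chi(r-R+2))\ell,\qquad W=\psi_R''/\psi_R .
\]
Thus $W$ is supported in $[1,R]$. For $R'\gg R$ define $\psi=\psi_R$ on $[0,R']$ and
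\[
 \log\psi=\chi(r/R')\log\ell+(1-\chi(r/R'))\log r+c'\chi_1(r/R')\qquad\text{for }r\ge R' ,
\]
where $0\le\chi_1\in C_c^\infty((2,3))$ is a fixed nonzero function. For $c'=0$ the integral in \eqref{eq:psi} is negative and of size $R'^3$. Hence \eqref{eq:psi} holds for some $c'>0$ which stays bounded as $R'\to\infty$. On $[R',\infty)$ we have $\psi\ge\ell$, and all derivatives of $\log\psi$ tend to zero as $R'\to\infty$. We choose $R'$ so large that the derivatives of $\log\psi$ of order $1$ to $52$ are at most $1$ on $[R',\infty)$, and
\begin{equation}\label{eq:W1}
 \psi''/\psi=W+W_1,\qquad\|W_1\|_{C^{50}}\le1/R .
\end{equation}
This $\psi$ defines the matrix $a$.

\section{The linear problem}\label{sec:lin}

Three parameters remain free. They will be chosen in this order: a small $\epsilon$, a small $\eta\le\epsilon^2$, and a large $R$. Implicit constants are independent of all three, while $C_\epsilon$ may depend on $\epsilon$. The symbol $o(1)$ refers to the limit $R\to\infty$.

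The frequencies will be shifted by a vector $\tau=(\tau_0,\tau_1)$ with $|\tau|\le\eta^{3/2}$. Put
\[
 \tilde\lambda_j=\lambda_j+(1-j)\tau_0+j\tau_1\quad(j\ne0,1),\qquad\tilde\lambda_0=\lambda_0,\quad\tilde\lambda_1=\lambda_1,\qquad\tilde\mu_j=\mu(\tilde\lambda_j).
\]
For small $\eta$ the signs, strict inequalities and nonresonance conditions of Section \ref{sec:coef} persist, and all estimates below are uniform in $\tau$. We consider reversible functions $v(t,r)$ on $\T\times[0,\infty)$ and the operator
\[
 (Pv)_j=v_j''+(\tilde\lambda_j-W)v_j .
\]
Sobolev norms $H^m$ refer to the odd extension to $\T\times\R$.

Let $\Pi$ be the projection on $|j|>K_0$, where $K_0$ is a large constant. In particular we require that $\gamma_j=\Gamma$ for $|j|>K_0$, and that for such $j$ one has $j\in\cC$ exactly when $j>0$. With $r_R=\min(r,R)$ and $\vartheta\in\{\theta,1\}$, define
\[
 \|v\|_{X^\beta_\vartheta}=\sup_{r\ge0}\ e^{\kappa(r-R)_+}\Bigl(\sum_{|j|\le K_0}e^{\vartheta\gamma_jr_R}|v_j(r)|+e^{\vartheta\Gamma r_R}\|\Pi v(\cdot,r)\|_{\Lambda^\beta_r}\Bigr).
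\]
We write $X=X_1^\alpha$ and $X'=X_\theta^\alpha$; the second norm is the weaker one. For $S$ supported in $r\le1$ we also use
\[
 \|S\|_{Y^\beta}=\int_0^1\|S(\cdot,r)\|_{\Lambda_r^\beta}\,r\,dr .
\]

\subsection{Estimate of the high harmonics}

For $S=\Pi S$ let
\begin{align*}
 (\cG^0S)_j(r)&=\int_r^\infty\frac{\sin(\tilde\lambda_j^{1/2}(r'-r))}{\tilde\lambda_j^{1/2}}S_j(r')\,dr',&&j>K_0,\\
 (\cG^0S)_j(r)&=-\frac12\int_0^\infty\!\int_{|r-r'|}^{r+r'}e^{-z|\tilde\lambda_j|^{1/2}}dz\ S_j(r')\,dr',&&j<-K_0 .
\end{align*}
These are the decaying solutions of $v_j''+\tilde\lambda_jv_j=S_j$, with $v_j(0)=0$ in the second case. Let also $\cE F=\sum_{j<-K_0}F_je^{ijt-r|\tilde\lambda_j|^{1/2}}$.

\begin{lemma}\label{lem:free}
For large $K_0$ and $S=\Pi S$ we have, with $C$ independent of $K_0$,
\[
 \|\cG^0S\|_{X_\vartheta^\beta}\le CK_0^{-1/4}\|S\|_{X_\vartheta^\beta},\qquad\|\cG^0S\|_{X_1^\beta}\lesssim\|S\|_{Y^\beta},\qquad\|\cE F\|_{X_1^\beta}\lesssim\|F\|_{\Lambda_0^\beta}.
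\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:spaces}(i) on each block $K\ge K_0/2$. With $B_r=1+r\sqrt K$ and $x=Kd(t)$,
\[
 K^2\sigma_{q_r}(t,1/K)\simeq m_r(t):=1+\frac{x^2}{x+B_r^2}.
\]
The fraction increases at most quadratically in $x$, and is at most $1$ for $x\le B_r$. Hence
\begin{equation}\label{eq:temp}
 m_r(t-t')\lesssim(1+K|t'|/B_r)^2m_r(t),\qquad m_{r'}(t)\lesssim(1+|r-r'|\sqrt K)^2m_r(t).
\end{equation}
Moreover $m_{r'}\le m_r$ if $r'\ge r$.

Let $z=r'-r\ge0$. On the positive part of the block, the $n$-th derivative in $j$ of the symbol $\sin(z\tilde\lambda_j^{1/2})/\tilde\lambda_j^{1/2}$ is $O(A(B_z/K)^n)$, where $A=\min(z,K^{-1/2})$. By Plancherel and Cauchy--Schwarz, the kernel $\mathsf k$ of the localized symbol satisfies
\[
 \int|\mathsf k(t')|(1+K|t'|/B_z)^{2\beta}dt'\lesssim AB_z^{1/2}\lesssim\min\bigl(z,K^{-1/4}(1+z)\bigr).
\]
Since $B_z\le B_{r'}$, the first inequality in \eqref{eq:temp} shows that this multiplier maps $\Lambda^\beta_{r'}$ to $\Lambda^\beta_{r'}\subset\Lambda^\beta_r$, with norm $\lesssim\min(r',K_0^{-1/4}(1+z))$.

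On the negative part of the block, the $n$-th derivative of $e^{-z|\tilde\lambda_j|^{1/2}}$ is $O(K^{-n}e^{-cz\sqrt K})$. If $z\ge|r-r'|$, both inequalities in \eqref{eq:temp} show that this multiplier maps $\Lambda^\beta_{r'}$ to $\Lambda_r^\beta$ with norm $\lesssim e^{-c'z\sqrt{K_0}}$. Its integral over $[|r-r'|,r+r']$ then has norm $\lesssim\min(r',K_0^{-1/2})e^{-c'|r-r'|\sqrt{K_0}}$.

Integrating in $r'$ gives the bounds for $\cG^0$. The choice $r'=0$, $z=r$ gives the bound for $\cE$.
\end{proof}

We fix $K_0$ so large that $\cG^0W$ has norm at most $1/2$ on the range of $\Pi$ in all the spaces $X^\beta_\vartheta$.

\subsection{The solution operator and the compatibility conditions}

We define a solution $\cG S$ of $Pv=S$ as follows. On the high harmonics we set $\Pi\cG=(1-\cG^0W)^{-1}\cG^0\Pi$. Now let $|j|\le K_0$.

If $j\in\cC$, we let $(\cG S)_j$ be the solution which decays at infinity. When $\lambda_j<0$ we make it unique by requiring that it vanish at $r=R$.

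If $j\notin\cC$, we put
\begin{equation}\label{eq:green}
 (\cG S)_j(r)=-\varphi_j(r)\int_0^re_jS_j-e_j(r)\int_r^\infty\varphi_jS_j .
\end{equation}
Here $e_j,\varphi_j$ are homogeneous solutions with $\varphi_je_j'-\varphi_j'e_j=1$, chosen as follows.
\begin{itemize}
\item For $j=0,1$, $\varphi_j$ agrees with the eigenfunction on $[0,R-1]$, and $e_j$ has fixed Cauchy data at $0$.
\item For the other $j\in\cP$, $e_j(0)=0$ and $e_j'(0)=1$, while $\varphi_j$ is a decaying Floquet solution on $[\ell+1,R-1]$.
\item For $\lambda_j<0$, $e_j(0)=0$ and $e_j'(0)=1$, while $\varphi_j$ decays at infinity.
\end{itemize}
In all three cases
\begin{equation}\label{eq:ephi}
 |e_j|\lesssim E_j,\qquad|\varphi_j|\lesssim1/E_j,\qquad E_j(r)=\exp\bigl(\tilde\mu_jr_R+(\tilde\lambda_j)_-^{1/2}(r-R)_+\bigr).
\end{equation}
Indeed, $e_j$ has a nonzero component along the growing Floquet solution, by Lemma \ref{lem:medium}(b) when $j\neq0,1$. This settles the first two cases. In the third, $\varphi_j/\psi_R$ has constant sign and decreasing modulus. So $\varphi_j(R+\cdot)/\varphi_j(R)$ has a nonzero component, independent of $R$, along the Floquet solution which grows to the left. The Wronskian condition then gives $|\varphi_j(R)|\simeq e^{-\tilde\mu_jR}$.

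The function $\cG S$ need not vanish at $r=0$ or decay at infinity. The obstructions are
\begin{gather*}
 \cI S=\sum_{j\in\cC}(\cG S)_j(0)\,(e^{ijt}+e^{-ijt}),\qquad
 \cJ S=\Bigl(\int_0^\infty\varphi_jS_j\Bigr)_{j=0,1},\\
 \cR S=\Bigl(e^{(\Gamma-\tilde\mu_j)R}\int_0^\infty e_jS_j\Bigr)_{j\in\cP}.
\end{gather*}
Let $\cF$ be the space of real even functions in $\Lambda_0$ with spectrum in $\cC\cup(-\cC)$. By Lemma \ref{lem:medium}(c), $\cI S=0$ if and only if $(\cG S)_j(0)=0$ for all $j\in\cC$.

\begin{proposition}\label{pro:lin}
We have
\begin{equation}\label{eq:obs}
 \|\cI S\|_{\Lambda_0}+|\cJ S|\lesssim\|S\|_{X'},\qquad|\cR S|\lesssim\|S\|_X,\qquad\|\cI S\|_{\Lambda_0^\beta}\lesssim\|S\|_{Y^\beta}.
\end{equation}
If $\cI S$, $\cJ S$ and $\cR S$ vanish, then $v=\cG S$ satisfies $Pv=S$, $v(t,0)=0$ and
\begin{equation}\label{eq:lin}
 \|v\|_X\lesssim\|(1-\Pi)S\|_X+\|\cG^0\Pi S\|_X,\qquad\|v\|_{H^{50}}\lesssim\|v\|_X+\|S\|_{H^{49}} .
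\end{equation}
\end{proposition}

\begin{proof}
The high harmonics are covered by Lemma \ref{lem:free}. Let $|j|\le K_0$.

If $j\in\cC$, the transfer matrix between two points of $[0,R]$ is $O(e^{\mu'|r-r'|})$ for some $\mu'<\theta\gamma_j$. We solve explicitly on $[R,\infty)$ and integrate inwards. This bounds $(\cG S)_j$ in $X$ and in $X'$ by the same norm of $S$. If $S$ is supported in $r\le1$, where $W=0$, then $|(\cG S)_j(0)|\lesssim\int|S_j|\,r\,dr$.

If $j\notin\cC$, we insert \eqref{eq:ephi} in \eqref{eq:green} and in the definitions of $\cJ$ and $\cR$, and we use $\tilde\mu_j>\Gamma$. For $j\in\cP$ and $r>R$ we first write $\int_0^re_jS_j=-\int_r^\infty e_jS_j$, which holds when $\cR S=0$. The value of \eqref{eq:green} at $r=0$ vanishes, either because $e_j(0)=0$ or because $\cJ S=0$. This proves \eqref{eq:obs} and the first bound in \eqref{eq:lin}.

The norm of $X$ controls $\|\partial_t^mv\|_{L^2}$ for $m\le50$. The odd extension of $v$ solves the equation on $\T\times\R$. Let $\zeta$ be the variable dual to $r$. Where $\zeta^2\le2|\tilde\lambda_j|+1$, derivatives in $r$ are controlled by derivatives in $t$. Elsewhere $|\hat v|\lesssim\zeta^{-2}|\hat S+\widehat{Wv}|$. Thus
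\[
 \|v\|_{H^m}\lesssim\|v\|_X+\|S\|_{H^{m-2}}+\|v\|_{H^{m-2}},\qquad2\le m\le50,
\]
and we conclude by induction.
\end{proof}

\subsection{The approximate solution}

For $n=J,J+1$ let $\kappa_n=|\lambda_{-n}|^{1/2}$. Let $\zeta_n$ be the solution of $\psi_R^{-2}(\psi_R^2\zeta')'=\kappa_n^2\zeta$ which equals $e^{-\kappa_n(r-R)}$ for $r\ge R$. Integrating inwards from $R$, we find
\begin{equation}\label{eq:zeta}
 1\le\zeta_J\le\zeta_{J+1}\lesssim e^{\theta\gamma(R-r)}\qquad\text{for }1\le r\le R .
\end{equation}
With a constant $b\in(0,1/4)$ to be fixed in Section \ref{sec:outer}, put $v^0=v^{in}+v^{out}$, where
\begin{align*}
 v^{in}&=\chi(r-R+3)\,(\varphi_0-\epsilon\varphi_1e^{it}),\\
 v^{out}&=(1-\chi(r))\,e^{-\gamma R}\psi_R\,(\zeta_{J+1}+b\,\zeta_Je^{it})\,e^{-i(J+1)t}.
\end{align*}
The error $Pv^0$ comes from the two cutoffs, and from the shift of the frequencies $\lambda_{-J}$ and $\lambda_{-J-1}$. Since $\mu_0,\mu_1>\Gamma$, using \eqref{eq:zeta} we obtain
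\begin{equation}\label{eq:v0}
\begin{gathered}
 \|v^0\|_X+\|v^0\|_{H^{50}}\lesssim1,\qquad\|v^{out}\|_{X'}+\|v^{out}\|_{H^{50}}=o(1),\\
 \|Pv^0\|_X\lesssim\eta^{3/2}+o(1),\qquad\|Pv^0\|_{X'}+\|Pv^0\|_{H^{49}}+|\cR Pv^0|=o(1).
\end{gathered}
\end{equation}
We shall look for a solution in the set
\[
 \cB=\{v\text{ reversible}:\ \|v-v^0\|_X+\|v-v^0\|_{H^{50}}\le\eta\},
\]
and we always write $U=v/\psi$. By Hardy's inequality near $r=0$, the even function $U$ is bounded in $H^{49}(\T\times\R)$. Also $|U|\lesssim e^{-\gamma r_R-\kappa(r-R)_+}$.

For $v,\tilde v\in\cB\cup\{0,v^{in}\}$ and $\vartheta\in\{\theta,1\}$ we have
\begin{equation}\label{eq:power}
 \bigl\||U|^{p-1}v-|\tilde U|^{p-1}\tilde v\bigr\|_{X^\alpha_\vartheta}\lesssim\|v-\tilde v\|_{X^\alpha_\vartheta}+\|U-\tilde U\|_{L^\infty}.
\end{equation}
For $r\le1$ this follows from Lemma \ref{lem:spaces}(ii), by attaching the factor $\psi=r$ to the function measured in $\Lambda_r$. For $r\ge1$, split each factor by $\Pi$ and $1-\Pi$. A product which contains a high factor decays at the full rate $\vartheta\Gamma$. The other products are finite sums of single harmonics, and \eqref{eq:subadd} applies to them.

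\section{Cancellation at the origin}\label{sec:inner}

The next result is the main step. It shows that a change of the nonlinearity near the top amplitude can cancel any value of $\cI$.

\begin{proposition}\label{pro:inner}
Let $\epsilon$ be small enough, then $\eta$ small and $R$ large. For each $v\in\cB$ there is a linear map $F\mapsto G_F$ from $\cF$ to the real functions in $C_c^{k+50}((\frac12,2))$, such that $S_F=G_F(|U|^2)v$ is supported in $r\le1$ and
\[
 \|\cI S_F-F\|_{\Lambda_0}\le\tfrac12\|F\|_{\Lambda_0},\qquad\|G_F\|_{C^{k+50}}+\|\cG^0\Pi S_F\|_X\le C_\epsilon\|F\|_{\Lambda_0}.
\]
\end{proposition}

In the proof we assume $\|F\|_{\Lambda_0}=1$, and we let $Z_\nu$ be as in Lemma \ref{lem:Q}(iii).

\subsection{The level sets of the modulus}

Put $\epsilon_1=(12\epsilon/\lambda_0)^{1/2}$ and $r=\epsilon_1s$. For $s\le2$,
\[
 \frac{v^0}{\psi}=\frac{\sin(\sqrt{\lambda_0}\,r)}{\sqrt{\lambda_0}\,r}-\epsilon\frac{\sin(\sqrt{\lambda_1}\,r)}{\sqrt{\lambda_1}\,r}e^{it}=1-2\epsilon s^2-\epsilon e^{it}+O(\epsilon^2).
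\]
The first equality holds for all $r\le1$. Together with Lemma \ref{lem:medium}(a), it gives
\begin{equation}\label{eq:top}
 |U|\le1-3\epsilon\qquad\text{for all }r\ge\tfrac32\epsilon_1 .
\end{equation}
For $s\le2$ define
\[
 U_\nu=Q_\nu U,\quad\rho_\nu^-=|U_\nu(0,0)|^2,\quad\rho_\nu^+=|U_\nu(\pi,0)|^2,\quad w_\nu(t,s)=\frac{|U_\nu|^2-\rho_\nu^-}{\rho_\nu^+-\rho_\nu^-}.
\]
Note that $\rho^\pm_\nu=(1\pm\epsilon)^2+O(\eta)$. The function $U-v^0/\psi$ is even in $r$ and is $O(\eta)$ in $C^{47}$. By Lemma \ref{lem:Q}(ii) and $\eta\le\epsilon^2$, for all $m\ge0$ and $l\le7$,
\begin{equation}\label{eq:w}
 |\partial_t^m\partial_{s^2}^l(U_\nu-1)|+|\partial_t^m\partial_{s^2}^l(w_\nu-d^2+s^2)|\le C_m\epsilon\,(1+K_\nu^{m-24}).
\end{equation}

The function $w_\nu$ is even about $t=0$ and about $t=\pi$, with $w_\nu(0,0)=0$ and $w_\nu(\pi,0)=1$. It follows that $w_\nu$ decreases in $s$ and that, for $t\in[0,\pi]$,
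\[
 \partial_tw_\nu(t,0)\simeq\sin t,\qquad w_\nu(t,0)=d^2(1+O(\epsilon)),\qquad1-w_\nu(t,0)\simeq\cos^2(t/2).
\]
Consequently
\begin{equation}\label{eq:cone}
 w_\nu(t,s)\ge0\quad\Longrightarrow\quad s\le\tfrac54d(t),\ \text{ and hence }\ r\le d(t).
\end{equation}
Introduce
\[
 N_\nu(t)=\frac{\nu}{|\cos(t/2)|+1/\nu},\qquad\nu/2\le N_\nu\le\nu^2 .
\]
We have $N_\nu|\sin t|\lesssim K_\nu$ and $N_\nu\lesssim K_\nu^2$. Using evenness when $m=1$, we deduce from \eqref{eq:w} that
\begin{equation}\label{eq:Nw}
 N_\nu\,|\partial_t^m\partial_{s^2}^lw_\nu|\le C_mK_\nu^m,\qquad m\ge1,\quad l\le7 .
\end{equation}

\subsection{Choice of the nonlinearity}

Define $Y_\nu$ on $(-\infty,1]$ by $Y_\nu(w_\nu(t,0))=Z_\nu(t)$, with $Y_\nu=0$ on the negative half line. It vanishes for $w\le1/(2\nu)$. We claim that
\begin{equation}\label{eq:Y}
 |Y_\nu^{(l)}(w)|\le C_l\nu^{-\alpha}N_\nu(t)^l\qquad\text{for }w\le w_\nu(t,0).
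\end{equation}
Since $N_\nu$ increases on $[0,\pi]$, it suffices to consider $w=w_\nu(t,0)$, with $t\in[0,\pi]$ and $\nu d^2\ge1$. If $\pi-t\ge1/\nu$, then $K_\nu\sin t\gtrsim1$, and each application of $(\partial_tw_\nu)^{-1}\partial_t$ costs a factor $K_\nu/\sin t\simeq N_\nu$. If $\pi-t\le1/\nu$, put $t'=\nu(\pi-t)$. Both $\nu^\alpha Z_\nu$ and $\nu^2(1-w_\nu(t,0))$ are even in $t'$, with all derivatives bounded. They are therefore uniformly smooth functions of $t'^2$, and the second has derivative $\simeq1$. This proves \eqref{eq:Y}.

We now solve an Abel equation. For $w\le1$ set
\begin{equation}\label{eq:abel}
 H_\nu(w)=\frac4\pi\int_0^\infty y^{-1/2}Y_\nu''(w-y)\,dy,\quad\text{so that}\quad\int_0^\infty s^2H_\nu(w-s^2)\,ds=Y_\nu(w).
\end{equation}
Then $H_\nu$ vanishes for $w\le1/(2\nu)$, and so does its primitive $H_\nu^{(-1)}$ taken from $-\infty$. Split the integral at $y=1/N_\nu(t)$ and integrate by parts once in the outer part. This gives
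\begin{equation}\label{eq:H}
 |H_\nu^{(l)}(w)|\le C_l\nu^{-\alpha}N_\nu(t)^{l+3/2}\qquad\text{for }l\ge-1,\quad w\le w_\nu(t,0).
\end{equation}
Extend $H_\nu$ to $w>1$ by Seeley's operator at scale $\nu^{-2}$, with support in $w\le1+\nu^{-2}$. For $l\ge0$, estimate \eqref{eq:H} then holds for all $w\le w_\nu(t,0)+\nu^{-2}$, because such a shift changes $(1-w)_+^{1/2}$ by at most $1/\nu$.

Finally put
\[
 G_\nu(\rho)=\epsilon_1^{-3}H_\nu\Bigl(\frac{\rho-\rho_\nu^-}{\rho_\nu^+-\rho_\nu^-}\Bigr),\qquad G_F=\sum_{\nu\ge2}G_\nu .
\]
We have $\|G_\nu\|_{C^l}\le C_{\epsilon,l}\nu^{2l+3-\alpha}$, so the series converges in $C^{k+50}$. By \eqref{eq:top}, $S_F$ is supported in $s\le3/2$. With $G_{\le\nu}=\sum_{\nu'\le\nu}G_{\nu'}$, we have for $s\le2$
\begin{equation}\label{eq:split}
\begin{gathered}
 S_F=\sum_{\nu\ge2}S_\nu+\sum_{\nu\ge2}S'_\nu,\qquad S_\nu=r\,G_\nu(|U_\nu|^2)U_\nu,\\
 S'_\nu=r\bigl[G_{\le\nu}(|U_{2\nu}|^2)U_{2\nu}-G_{\le\nu}(|U_\nu|^2)U_\nu\bigr].
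\end{gathered}
\end{equation}

\subsection{Estimate of the remainder terms}

Let $\nu'\le\nu$, and let $\tilde U$ be a convex combination of $U_\nu$ and $U_{2\nu}$. By Lemma \ref{lem:Q}(ii), $|\tilde U-U_{\nu'}|\lesssim\eta\nu'^{-12}$. So the argument $\tilde w$ of $H_{\nu'}$ in $G_{\nu'}(|\tilde U|^2)$ satisfies
\[
 |\tilde w-w_{\nu'}|\le\tfrac14\nu'^{-2}.
\]
Hence \eqref{eq:H} applies at $\tilde w$. Moreover $\tilde w\ge1/(2\nu')$ implies $r\le d(t)$, by \eqref{eq:cone}. The function $\tilde w$ satisfies \eqref{eq:Nw} for the same reasons as $w_\nu$, and $N_{\nu'}\le N_\nu$. The chain rule shows that $G_{\nu'}(|\tilde U|^2)$ and $G'_{\nu'}(|\tilde U|^2)$ are $\cO_\nu(C_\epsilon\nu'^{5-\alpha})$, which is summable in $\nu'$.

For $r\le1$ the function $v^0$ has degree one in $t$. Thus
\[
 r(U_{2\nu}-U_\nu)=(Q_{2\nu}-Q_\nu)(v-v^0)=\cO_\nu(\eta\nu^{-\alpha}).
\]
By the mean value formula, $S'_\nu=\cO_\nu(C_\epsilon\eta\nu^{-\alpha})$, with support in $r\le d(t)$. Lemma \ref{lem:Q}(i) and Lemma \ref{lem:spaces}(iii),(iv) give
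\begin{equation}\label{eq:rem}
 \Bigl\|\sum_\nu S'_\nu\Bigr\|_X\le C_\epsilon\eta .
\end{equation}

\subsection{Estimate of the main terms}

For a function $B$ of $s\in[0,2]$ write $[B]=\max_{l\le5}\sup|\partial_{s^2}^lB|$.

\begin{lemma}\label{lem:osc}
Let $n\in\{2,4\}$, $l\ge n$ and $N=N_\nu(t)$. Then
\[
 \Bigl|\int_s^2(s'-s)^{n-1}s'H_\nu^{(l)}(w_\nu(t,s'))B(s')\,ds'\Bigr|\le C_l\nu^{-\alpha}N^{l+1-n/2}(1+s\sqrt N)^{1-n}[B].
\]
The same is true if $w_\nu$ is replaced by a convex combination of $w_\nu$ and $w_\nu(t,0)-s^2$.
\end{lemma}

\begin{proof}
Take $y=w_\nu(t,s)-w_\nu(t,s')$ as the variable of integration. By \eqref{eq:w}, $s'^2$ is a function of $y$ with seven bounded derivatives, and $s'^2-s^2\simeq y$. The integral becomes $\int_{y>0}A(y)H_\nu^{(l)}(w_\nu(t,s)-y)\,dy$, where
\[
 |(y\partial_y)^mA|\lesssim[B]\Bigl(\frac y{s+\sqrt y}\Bigr)^{n-1},\qquad m\le5 .
\]
By \eqref{eq:H}, the part cut off by $\chi(Ny)$ is bounded by a constant times
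\[
 \nu^{-\alpha}N^{l+3/2}\cdot N^{-n}(s+N^{-1/2})^{1-n}[B].
\]
In the other part we integrate by parts $n+1$ times. There are no boundary terms, because $H_\nu^{(-1)}$ vanishes on the negative half line. We obtain the bound
\[
 \nu^{-\alpha}N^{l-n+1/2}[B]\int_{1/N}^\infty y^{-2}(s+\sqrt y)^{1-n}dy .
\]
Both quantities have the stated size. We used only \eqref{eq:w} and the value of $w_\nu$ at $s=0$, so the last claim follows as well.
\end{proof}

For $n=2,4$ define
\[
 T_n(t,s)=\frac1{(n-1)!}\int_s^2(s'-s)^{n-1}s'H_\nu(w_\nu(t,s'))\,U_\nu\,ds' .
\]
These functions are supported in $r\le d(t)$, and
\[
 \partial_r^2T_2=S_\nu,\qquad\epsilon_1^2\partial_r^2T_4=T_2 .
\]
The derivative $\partial_t^mT_n$ is a sum of integrals as in Lemma \ref{lem:osc}, with
\[
 B=\partial_t^{m_0}U_\nu\prod_{i=1}^l\partial_t^{m_i}w_\nu,\qquad m_0+\dots+m_l=m,\quad m_1,\dots,m_l\ge1 .
\]
By \eqref{eq:Nw} we have $N_\nu^l[B]\lesssim K_\nu^m$. Since $N_\nu\ge\nu/2$, the terms with $l\ge n$ are bounded by a constant times $K_\nu^m\nu^{1-n/2-\alpha}(1+s\sqrt\nu)^{1-n}$. In the other terms $l\le3$, and \eqref{eq:H}, \eqref{eq:w} give the crude bound $\nu^{9-\alpha}(1+K_\nu^{m-24})$. For $m\ge24$ this is $\lesssim K_\nu^m\nu^{-3-\alpha}$. Therefore
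\begin{equation}\label{eq:T}
 |\partial_t^mT_n|\le C_mK_\nu^m\nu^{1-n/2-\alpha}(1+s\sqrt\nu)^{1-n}\qquad\text{for }m\ge24,
\end{equation}
while $|\partial_t^mT_n|\lesssim\nu^{9-\alpha}$ for $m\le2$.

Next we compare $T_2(t,0)$ with $Z_\nu$. Write $w_\nu(t,s)=w_\nu(t,0)-s^2+s^2e(t,s)$, and let $w^x=w_\nu(t,0)-s^2+xs^2e$ for $0\le x\le1$. By \eqref{eq:abel},
\[
 T_2(t,0)-Z_\nu(t)=\int_0^2s^2H_\nu(w_\nu)(U_\nu-1)\,ds+\int_0^1\!\!\int_0^2s^4H_\nu'(w^x)\,e\,ds\,dx .
\]
Both $U_\nu-1$ and $e$ satisfy the bounds \eqref{eq:w} for $l\le6$. We differentiate in $t$ as before, and apply Lemma \ref{lem:osc} at $s=0$, with $n=2$ in the first integral and $n=4$ in the second. In the second integral, the factor $N^{1-n/2}=N^{-1}$ compensates the extra derivative of $H_\nu$. We get
\begin{equation}\label{eq:trace}
 T_2(\cdot,0)-Z_\nu=\cO_\nu^*(\epsilon\nu^{-\alpha}).
\end{equation}

\subsection{Conclusion of the proof of Proposition \ref{pro:inner}}

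Let $\cD=\lambda_0+\tau_0-i(\omega+\tau_1-\tau_0)\partial_t$. For $r\le1$ we have $P=\partial_r^2+\cD$ on all harmonics $j\ne0,1$. Put
\[
 V_\nu=T_2-\epsilon_1^2\cD T_4,\qquad S''_\nu=\epsilon_1^2\cD^2T_4,\qquad\text{so that}\quad S_\nu=(\partial_r^2+\cD)V_\nu+S''_\nu .
\]
By \eqref{eq:T}, \eqref{eq:trace} and $K_\nu\lesssim\nu$,
\[
 V_\nu=\cO^*_\nu(\nu^{-\alpha}),\qquad V_\nu(\cdot,0)-Z_\nu=\cO^*_\nu(\epsilon\nu^{-\alpha}),\qquad S''_\nu=\cO^*_\nu\bigl(\epsilon\nu^{1-\alpha}(1+s\sqrt\nu)^{-3}\bigr).
\]
We apply Lemma \ref{lem:Q}(i) and Lemma \ref{lem:spaces}(iv), and use $\int_0^\infty\nu(1+s\sqrt\nu)^{-3}s\,ds\lesssim1$. This gives
\[
 \|V_\nu\|_{X_1^\beta}\lesssim\nu^{\beta-\alpha},\qquad\|V_\nu(\cdot,0)-Z_\nu\|_{\Lambda_0^\beta}+\|S''_\nu\|_{Y^\beta}\lesssim\epsilon\nu^{\beta-\alpha}.
\]
Since $V_\nu$ vanishes for $r\ge1$, the definitions of $\cG^0$ and $\cI$ yield
\begin{align*}
 \cG^0\Pi S_\nu&=\Pi V_\nu-\cE[V_\nu(\cdot,0)]+\cG^0\Pi S''_\nu,\\
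 \cI S_\nu&=\Pi_\cC[V_\nu(\cdot,0)]+\cI S''_\nu,
\end{align*}
where $\Pi_\cC V=\sum_{j\in\cC}V_j(e^{ijt}+e^{-ijt})$. The operator $\Pi_\cC$ is bounded on $\Lambda_0^\beta$, by Lemma \ref{lem:spaces}(i). By Lemma \ref{lem:medium}(c) it annihilates trigonometric polynomials of degree less than $\alpha$ and is the identity on $\cF$. Hence $\Pi_\cC\sum_\nu Z_\nu=F$.

We now use Lemma \ref{lem:free} and \eqref{eq:obs} with $\beta=\alpha\pm1$, and sum in $\nu$ by Lemma \ref{lem:spaces}(iii). Together with \eqref{eq:split} and \eqref{eq:rem}, this gives
\[
 \|\cG^0\Pi S_F\|_X\le C+C_\epsilon\eta,\qquad\|\cI S_F-F\|_{\Lambda_0}\le C\epsilon+C_\epsilon\eta .
\]
It remains to choose $\epsilon$ small, and then $\eta$ small. \qed

\section{Cancellation at the outer end of the shell}\label{sec:outer}

Given real functions $\Phi^n\in C_c^\infty((\log\frac14,\log\frac12))$, $n\in\cP$, and $\xi\in\R^\cP$, put
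\[
 G^\xi(\rho)=e^{(\gamma-\Gamma)R}\sum_{n\in\cP}\xi_n\Phi^n\bigl(\gamma R+\tfrac12\log\rho\bigr),\qquad S^\xi=G^\xi(|U|^2)v .
\]

\begin{proposition}\label{pro:outer}
The constant $b$ and the functions $\Phi^n$ can be chosen, independently of $\epsilon,\eta,R$, so that the following holds uniformly for $v\in\cB$. We have
\[
 \|S^\xi\|_X\lesssim|\xi|,\qquad\|S^\xi\|_{X'}+\|S^\xi\|_{H^{49}}=o(1)|\xi|,
\]
and the matrix of $\xi\mapsto\cR S^\xi$ tends to an invertible matrix $\mathsf M$ as $\eta\to0$ and $R\to\infty$.
\end{proposition}

\begin{proof}
Let $|\xi|\le1$. We can write $S^\xi=e^{-\Gamma R}\psi\,\Psi(e^{\gamma R}U)$, with $\Psi$ bounded in $C_c^\infty(\mathbb C\setminus\{0\})$. By Lemma \ref{lem:spaces}(ii) and $\Gamma=(M+2)\gamma$,
\[
 e^{\kappa(r-R)_+}\|S^\xi(\cdot,r)\|_{\Lambda_r}\lesssim e^{-\Gamma R}e^{(M+1)\gamma(R-r_R)}=e^{-\Gamma r_R}e^{-\gamma(R-r_R)} .
\]
This gives the bounds in $X$ and $X'$. The bound in $H^{49}$ holds because $z\mapsto G^\xi(|z|^2)$ is $o(1)$ in $C^{50}(\mathbb C)$.

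Put $z=r-R$. The integrand which defines $(\cR S^\xi)_j$ is $O(e^{\Gamma z})$ for $z\le0$, and it vanishes for $z$ larger than a constant. Locally uniformly in $z$,
\[
 e^{\gamma R}U\to e^{-i(J+1)t}U_*,\qquad U_*=\zeta_{J+1}+b\,\zeta_Je^{it}.
\]
For $z\le0$ we have $|U_*|\ge3/4$ by \eqref{eq:zeta}, so this region does not contribute to the limit. The number of periods between $\ell$ and $R$ is even, so $e^{-\tilde\mu_jR}e_j(R+z)$ converges. For $z\ge0$ its limit is $\Re(c_je^{i\sqrt{\lambda_j}z})$, with $c_j\ne0$. By dominated convergence the limit matrix is
\[
 \mathsf M_{jn}=\ell\int_0^\infty\Re\bigl(c_je^{i\sqrt{\lambda_j}z}\bigr)\,\bigl[\Phi^n(\log|U_*|)U_*\bigr]_{m_j}dz,\qquad m_j=j+J+1\ge2,
\]
where $[\,\cdot\,]_m$ is the $m$-th Fourier coefficient.

For $z\ge0$ we have $U_*=e^{-\kappa_{J+1}z}(1+x)$, where $x=be^{\kappa'z+it}$ and $\kappa'=\kappa_{J+1}-\kappa_J>0$. For small $b$, the integrand is supported in a fixed compact subset of $(0,\infty)$. We expand it in powers of $x$ and $\bar x$. The lowest order contribution to the $m$-th Fourier coefficient comes from $x^m$. Treating $\bar x$ as zero, we have the identity of formal series
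\[
 (1+x)\Phi\bigl(y+\tfrac12\log(1+x)\bigr)=\sum_mx^m\binom{1+\partial_y/2}{m}\Phi(y).
\]
We insert it with $y=-\kappa_{J+1}z$ and integrate by parts in $z$. The result is
\begin{gather*}
 \mathsf M_{jn}=\ell\,b^{m_j}\Bigl(\int\Phi^n(-\kappa_{J+1}z)\,h_j(z)\,dz+O(b)\Bigr),\\
 h_j(z)=\Re\Bigl[c_j\binom{1+\varsigma_j/(2\kappa_{J+1})}{m_j}e^{\varsigma_jz}\Bigr],\qquad\varsigma_j=m_j\kappa'-\kappa_{J+1}+i\sqrt{\lambda_j}.
\end{gather*}
The numbers $\varsigma_j$ are not real, so the binomial coefficients do not vanish. They are also distinct and lie in the upper half plane, so the functions $h_j$ are linearly independent on every interval. Choose the $\Phi^n$ so that the last integral equals $\delta_{jn}$. Then $\mathsf M$ is invertible for small $b$.
\end{proof}

\section{Proof of Theorem \ref{the:main} and Corollary \ref{cor:main}}\label{sec:proof}

We fix $b$ and $\Phi^n$ by Proposition \ref{pro:outer}, and $\epsilon$ by Proposition \ref{pro:inner}. From now on implicit constants may depend on $\epsilon$.

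\subsection{Solution of the compatibility conditions}

Let $v\in\cB$ and $|\tau|\le\eta^{3/2}$. For $(F,\xi,\tau')\in\cF\times\R^\cP\times\R^2$ consider the source
\begin{equation}\label{eq:source}
 S=S^0+S_F+S^\xi-\sum_{j=0,1}\tau'_jv_je^{ijt},\qquad S^0=-Pv^0+W_1v+\eta^2|U|^{p-1}v .
\end{equation}
We want $(\cI S,\cR S,\cJ S)=0$. This is an affine system for $(F,\xi,\tau')$. Up to an error which tends to zero in operator norm as $\eta\to0$ and $R\to\infty$, its linear part is
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}F\mapsto\cI S_F&0&0\\0&\mathsf M&0\\F\mapsto\cJ S_F&0&\mathsf D\end{pmatrix},
 \qquad\mathsf D=\operatorname{diag}\bigl(-\|\varphi_0\|_{L^2}^2,\ \epsilon\|\varphi_1\|_{L^2}^2\bigr),
\end{equation}
where the norms are those of the eigenfunctions of $H_\infty$. Indeed:
\begin{itemize}
\item $S_F$ is bounded and supported in $r\le1$, so $|\cJ S_F|\lesssim\|F\|_{\Lambda_0}$ and $|\cR S_F|=o(1)\|F\|_{\Lambda_0}$.
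\item The second column is given by Proposition \ref{pro:outer} and \eqref{eq:obs}.
\item In the third column $\cI$ vanishes, since $0,1\notin\cC$. Replacing $v$ by $v^0$ changes the other entries by $O(\eta)$. For $v^0$, the entries of $\cR$ are $O(Re^{(\Gamma-\mu_j)R})$, and those of $\cJ$ tend to $\mathsf D$.
\end{itemize}
The operator \eqref{eq:matrix} is triangular, and its diagonal entries have bounded inverses. Hence the system has a unique solution.

The function $|v^{in}/\psi|^{p-1}v^{in}$ contains only harmonics with $|j|\le3$, so $\cI$ annihilates it. By \eqref{eq:W1}, \eqref{eq:obs}, \eqref{eq:v0} and \eqref{eq:power},
\[
 \|\cI S^0\|_{\Lambda_0}\lesssim\eta^3+o(1),\qquad|\cR S^0|+|\cJ S^0|\lesssim\eta^2+o(1).
\]
If $R$ is large depending on $\eta$, the solution is therefore $O(\eta^2)$. The first equation reads $\cI S_F=-\cI S^0-\cI S^\xi$, and $\cI S^\xi=o(1)$. So we have more precisely
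\begin{equation}\label{eq:controls}
 \|F\|_{\Lambda_0}\lesssim\eta^3,\qquad|\xi|+|\tau'|\lesssim\eta^2 .
\end{equation}

\subsection{The fixed point}

With this choice of $(F,\xi,\tau')$, put $v'=v^0+\cG S$. We have
\[
 \|S-S_F\|_X\lesssim\eta^{3/2},\qquad\|(1-\Pi)S_F\|_X+\|\cG^0\Pi S_F\|_X\lesssim\eta^3,\qquad\|S\|_{H^{49}}\lesssim\eta^2 .
\]
The last bound uses that $U$ is bounded in $H^{49}$ and that $\|G_F\|_{C^{50}}\lesssim\eta^3$. By Lemma \ref{lem:free} and \eqref{eq:lin},
\[
 \|v'-v^0\|_X+\|v'-v^0\|_{H^{50}}\lesssim\eta^{3/2}.
\]
All the operations preserve reversibility. Thus, for small $\eta$ and large $R$, the map $(v,\tau)\mapsto(v',\tau')$ sends $\cB\times\{|\tau|\le\eta^{3/2}\}$ into itself. This set is convex. It is compact in $L^2(\T\times\R)\times\R^2$, because $\cB$ is closed, bounded in $H^{50}$, and has uniform exponential decay.

We check that the map is continuous. Let $(v^{(n)},\tau^{(n)})\to(v,\tau)$; then $v^{(n)}\to v$ in $H^{49}$. Along a subsequence the corresponding triples $(F,\xi,\tau')$ converge, the first component in $\Lambda_0^\beta$ for all $\beta<\alpha$, with limit in $\cF$. Since $2\alpha\notin\mathbb Z$, the polynomials removed in Lemma \ref{lem:Q}(iii) converge as well. So each $G_\nu$ converges uniformly, and by the uniform bounds so does $G_F$. The sources \eqref{eq:source} then converge uniformly, with a common exponential bound. The conditions $\cI S=0$, $\cR S=0$, $\cJ S=0$ and the formulas for $\cG S$ pass to the limit, one harmonic at a time. By uniqueness, the limit triple is the one associated with $(v,\tau)$. Since the target is compact, continuity follows.

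Schauder's theorem gives a fixed point $(v,\tau)$. For it $Pv=Pv^0+S$, that is,
\begin{equation}\label{eq:final}
 \partial_r^2v+\cD v-\frac{\psi''}{\psi}v=\bigl(\eta^2|U|^{p-1}+G(|U|^2)\bigr)v,\qquad G=G_F+G^\xi .
\end{equation}

\subsection{Conclusion of the proof}

Let $A=\eta^{2/(p-1)}$ and define
\[
 u(t,\Xi(y))=Ae^{i(\lambda_0+\tau_0)t}\,U\bigl((\omega+\tau_1-\tau_0)t,|y|\bigr),\qquad g(A^2\rho)=\frac{G(\rho)}{\eta^2\rho^{(p-1)/2}} .
\]
By \eqref{eq:radial} and \eqref{eq:final}, $u$ solves \eqref{eq:main} with the nonlinearity \eqref{eq:f}. Its regularity, periodicity and exponential decay follow from $v\in\cB$. Its modulus at the origin is not constant, since $|U(0,0)|=1-\epsilon+O(\eta)$ and $|U(\pi,0)|=1+\epsilon+O(\eta)$.

The function $g$ has compact support in $(0,\infty)$, and the quantity in Theorem \ref{the:main}(ii) is invariant under dilations of $\rho$. By \eqref{eq:controls}, the contribution of $G_F$ to it is $O(\eta)$. The contribution of $G^\xi$, which is supported where $\rho\simeq e^{-2\gamma R}$, is $O(e^{(p\gamma-\Gamma)R})$. So (ii) holds if $\eta$ is small and $R$ is large. Finally, replace
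\[
 u(t,x),\quad a(x),\quad g(\rho)\qquad\text{by}\qquad\Theta^{2/(p-1)}u(\Theta^2t,\Theta x),\quad a(\Theta x),\quad g(\Theta^{-4/(p-1)}\rho).
\]
For large $\Theta$ this moves the support of $g$ into $(1,\infty)$ and preserves all the other properties. Theorem \ref{the:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The quantities $\|u(t)\|_{H^1}$, $\|u(t)\|_{L^4}$ and $\|u(t)\|_{L^2(|x|\le1)}$ are continuous, periodic and not identically zero. Hence $u$ is bounded in $H^1$ and the two integrals diverge, while the right hand sides of the estimates in \cite[Theorems 1.2 and 1.5]{CD} stay bounded. By Remark \ref{rem:linear} and density, $e^{-itL}u_+$ and $e^{-it\Delta}u_+$ tend to zero in $L^2(|x|\le1)$ for every $u_+\in L^2$. So $u$ does not scatter.
\end{proof}

\end{document}
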